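\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Ds}{\mathcal{D}_{sum}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\eps}{\epsilon}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\avg}{avg}
\allowdisplaybreaks

\begin{document}
\title{Degrees of Freedom of the Symmetric Three User Gaussian Interference Channel at Rational Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric three user Gaussian interference channel has $3/2$ degrees of freedom when its cross gain is irrational. We treat the remaining case of a nonzero gain $p/q$ in lowest terms. With $\lambda=\log_2(p^2+q^2/2)$, we prove that the degrees of freedom equal $3\Lambda/(2\Lambda+1)$, where $\lambda\le\Lambda\le\lambda+O(\lambda^{-1/12})$. Earlier inner and outer bounds fix $\Lambda$ only up to a constant factor. It also follows that every real gain other than $1$ gives more than one degree of freedom.
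\end{abstract}

\section{Introduction}
A fully connected Gaussian interference channel (IC) with $K$ users has at most $K/2$ degrees of freedom \cite{HN}, and interference alignment attains this value when the gains vary in time \cite{CJ}. Fixed gains are harder. For the symmetric three user IC with cross gain $a$, Sridharan, Jafarian, Vishwanath, Jafar and Shamai \cite[Theorem 1]{SJVJS} used layered lattice codes to achieve
\begin{equation}\label{eq:old}
\frac{3\log(a^2-1)}{\log(2a^4-a^2)}\quad\text{and}\quad
\frac{3\log\frac{1-a^2}{2a^2}}{\log\frac{1+a^2}{2a^4}}
\end{equation}
degrees of freedom for $a^2\ge2$ and for $a^2\le1/3$, respectively.

The true value has since been found to depend on the arithmetic of $a$. Motahari, Oveis Gharan and Khandani \cite{MGK} proved that it is $3/2$ for every irrational $a$, and gave inner bounds for $a=p/q$. Etkin and Ordentlich \cite{EO} proved that it is below $3/2$ for every nonzero rational $a$. The entropy inequalities of Wu, Shamai and Verd\'u \cite{WSV}, together with \cite{MGK}, show that the loss has order $1/\log\max(|p|,q)$, but the constants in the two bounds do not match. Stotz and B\"olcskei \cite{SB} traced the difficulty of rational gains to open problems on sumsets.

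We give inner and outer bounds for rational gains that agree beyond the leading constant of the loss. As $\max(|p|,q)\to\infty$, the degrees of freedom are
\[
\frac32-\frac{3}{4\log_2(2p^2+q^2)-2+o(1)}.
\]
With the $o(1)$ deleted, this is achievable at every nonzero rational gain, and it improves on \cite{SJVJS} and \cite{MGK} whenever $a\ne\pm1$. Most of the work is in the outer bound, which applies to arbitrary codes.

Our tools come from the entropy theory of sumsets \cite{KV}--\cite{GMT}. Passing to a minimizer is an idea of Petridis \cite{Pet}. Its entropic form is due to Gowers, Green, Manners and Tao \cite{GGMT,GGMT2}, and Raghavan \cite{Rag} used that form to obtain logarithmic entropy growth of iterated sums. Section V needs such growth with the sharp constant. Digit expansions were applied to sums of dilates by Bukh \cite{Bukh}, and to entropies in \cite{WSV}. Tao \cite{Tao25} found a loss of the same logarithmic order for sum-difference exponents.

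Section II fixes the model, and Section III collects the entropy inequalities. Section IV states the theorem and reduces it to an upper bound on one constant, which Section V proves. Section VI compares the result with earlier schemes, and Section VII records what remains open.

\section{System Model}
Transmitter $i\in\{1,2,3\}$ has an independent message for receiver $i$. Over $n$ channel uses, this receiver observes
\[
y_i=x_i+a\sum_{j\ne i}x_j+z_i\in\mathbb{R}^n,
\]
where $z_i$ is standard Gaussian and each codeword satisfies $\|x_i\|^2\le n\,\snr$. If $C_{sum}$ is the sum capacity, the total degrees of freedom are
\[
\Ds=\limsup_{\snr\to\infty}\frac{C_{sum}}{\frac12\log\snr}.
\]
Allowing unequal powers, as in \cite{SJVJS}, gives the same number. Logarithms are to base $2$. Unless stated otherwise, $a=p/q\ne0$ with $q\ge1$ and $\gcd(p,q)=1$. We put
\[
\lambda=\log(p^2+q^2/2),\qquad L=\lceil\log\max(|p|,q,2)\rceil,
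\]
so that $\lambda=2L+O(1)$.

\section{Entropy Preliminaries}
A \emph{signal} is a finitely valued real random variable together with finitely valued side information, possibly trivial. Every entropy and mutual information is conditioned on the side information of all signals involved. We identify two signals if their random conditional laws, taken up to translation, have the same distribution.

Different symbols denote independent signals unless a joint construction is given, and a prime marks a fresh copy. We write $U^{*n}$ for the sum of $n$ independent copies of $U$, and $(U|Z)$ for $U$ with $Z$ added to its side information. Set
\begin{align*}
\rho(U,V)&=H(U+V)-H(V)=I(U;U+V),\\
d(U,V)&=\tfrac12\rho(U,V)+\tfrac12\rho(V,U),
\end{align*}
where the two arguments are always taken independent. Both quantities are nonnegative, and are unchanged if both arguments are multiplied by the same nonzero number. Also $|H(U)-H(V)|\le2d(U,V)$.

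The first lemma is standard. Part d) is a weighted form of \cite[Lemma 1.1]{GMT}, and part e) is the fibring inequality of \cite{GGMT}.

\begin{lem}\label{lem:calc}
The following hold for all signals.

a) We have $\rho(U,V+W)\le\rho(U,V)$ and
\begin{align*}
\rho(U+W,V)&\le\rho(U,V)+\rho(W,V),\\
\rho(U,W)&\le\rho(U,V)+\rho(V,W),\\
2d(W,U+V)&\le2d(W,U)+\rho(V,U).
\end{align*}
In particular, $d$ obeys the triangle inequality and $H(U^{*n})$ is concave in $n$.

b) For integers $c_j$,
\[
I\big(U;(c_jU+V_j)_j\big)\le\textstyle\sum_j\rho(c_jU,V_j).
\]
Hence $\rho(cU,V^{*c})\le c\rho(U,V)$ for $c\ge1$, and
\[
\rho(W,(U|U+V))\le\rho(W,U)+\rho(W,-V).
\]

c) We have $\rho((U|Z),V)\le\rho(U,V)$ and
\[
2d(V,(U|Z))\le2d(V,U)+I(U;Z).
\]

d) For nonzero integers $b,c$,
\[
H(cU+bV)\le H(U+bY,V-cY)-H(Y).
\]
Hence $d(U,-V)\le d(U,Y)+d(V,Y)$.

e) We have
\begin{multline*}
d\big((U_1|U_1+U_2),(V_1|V_1+V_2)\big)\\
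+d(U_1+U_2,V_1+V_2)\le d(U_1,V_1)+d(U_2,V_2).
\end{multline*}
\end{lem}
\begin{IEEEproof}
a) The first inequality is data processing. The next two follow from it, from $\rho(U+W,V)=\rho(U,V)+\rho(W,U+V)$, and from $\rho(U,W)\le\rho(U+V,W)$. For the last, use $2d(W,U)=2\rho(W,U)+H(U)-H(W)$.

b) The observations are independent given $U$, which gives the first claim. Adding them gives the second. For the third, $(W+U,U+V)$ and $(W+U,W-V)$ determine each other.

c) Both claims follow from $H(U+V|Z)\le H(U+V)$.

d) The pair determines $cU+bV$, and given $(U,V)$ it determines $Y$. For the consequence, take $b=1$ and $c=-1$.

e) The entropy of the pair $(U_1+V_1,U_2+V_2)$ is at least the entropy of its sum plus $H(U_1+V_1|U_1+U_2,V_1+V_2)$. Subtract $\frac12H(U_1,U_2)+\frac12H(V_1,V_2)$ and use the chain rule.
\end{IEEEproof}

An \emph{input triple} consists of independent, finitely valued real random variables $X_1,X_2,X_3$. Since the group $\mathbb{Z}^n$ embeds in $\mathbb{R}$, vector valued inputs are also allowed. Write
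\[
S_i=\sum_{j\ne i}X_j,\qquad T_i=qX_i+pS_i,
\]
and define the noiseless sum rate and the interference expansion by
\begin{align*}
\sR&=\sum_i[H(T_i)-H(S_i)]=\sum_iI(X_i;T_i),\\
\sE&=\sum_i[H(S_i)-H(X_i)]=\sum_{i<j}d(X_i,X_j).
\end{align*}
We use one known coding theorem.

\begin{lem}[{\cite[Proposition 1]{SB}}]\label{lem:SB}
Every input triple satisfies $\sR\le\Ds\max_iH(T_i)$.
\end{lem}

\section{Symmetric IC: Degrees of Freedom at Rational Gains}
Let $\Lambda=\Lambda(p,q)$ be the least constant such that $\sR\le\Lambda\sE$ for all input triples.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, for every nonzero rational cross gain $p/q$,
\begin{equation}\label{eq:main}
\Ds=\frac{3\Lambda}{2\Lambda+1},\qquad
\lambda\le\Lambda\le\lambda+C_0\lambda^{-1/12}.
\end{equation}
In particular,
\[
0\le\Ds-\frac{3\log(p^2+q^2/2)}{2\log(p^2+q^2/2)+1}\le C_0\lambda^{-25/12}.
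\]
\end{thm}
\begin{IEEEproof}
The upper bound on $\Lambda$ is proved in Section V. We prove the other assertions here, with implied constants that may depend on $a$.

\emph{Gaussian Inputs:} Give each $X_i$ mass proportional to $e^{-x^2/2\sigma^2}$ on $\mathbb{Z}$, and let $\sigma\to\infty$. Let $v\in\mathbb{Z}^3$ have entries with greatest common divisor $1$. The mass of $\sum v_iX_i$ at an integer $y$ is proportional to $e^{-y^2/(2\sigma^2\|v\|^2)}$ times a Gaussian sum over a translate of the lattice $v^\perp\cap\mathbb{Z}^3$ inside $v^\perp$. This Riemann sum is independent of the translate up to a uniform factor $1+o(1)$. Hence
\[
H\big(\textstyle\sum v_iX_i\big)=\log(\sigma\|v\|\sqrt{2\pi e})+o(1).
\]
Truncating the inputs far enough out changes these entropies arbitrarily little. Thus $\sR\to3\lambda/2$ and $\sE\to3/2$, so $\Lambda\ge\lambda$.

\emph{Outer Bound:} As in \cite{EO}, we round the codewords of a reliable code, putting $X_i=\lfloor x_i\rfloor\in\mathbb{Z}^n$. Recall that an integer variable with second moment $s$ has entropy at most $\frac12\log(1+s)+O(1)$.

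Suppose that $U$ is an integer vector, that $\|u-cU\|_\infty=O(1)$ for a fixed $c\ne0$, and that $z$ is standard Gaussian and independent of $(u,U)$. Then
\[
h(u+z)=H(U)-H(U|u+z)+h(u+z|U).
\]
The last term lies between $h(z)$ and $O(n)$. Also $H(U|u+z)\le H(U-\lfloor(u+z)/c\rfloor)=O(n)$. So $h(u+z)=H(U)+O(n)$.

Apply this with $(U,c)=(T_i,1/q)$ and $(S_i,a)$. By Fano's inequality, $n$ times the sum rate is at most $\sR+O(n)$. On the other hand, $H(T_i)\le\frac n2\log\snr+O(n)$ for $\snr\ge1$, and
\[
\sum_iH(T_i)=\sR+\sE+\sum_iH(X_i)\ge(2+1/\Lambda)\sR.
\]
Therefore $\Ds\le3\Lambda/(2\Lambda+1)$.

\emph{Inner Bound:} Replace $X_i$ by $(X_i,X'_{i+1},X''_{i+2})$, with indices modulo $3$. This triples $\sR$ and $\sE$ and makes the users symmetric. So Lemma \ref{lem:SB} gives
\begin{equation}\label{eq:lin}
3\sR\le\Ds\sum_iH(T_i)
\end{equation}
for every input triple.

Now take a triple symmetrized in this way, and let $t$ be the common value of $H(X_i|T_i)$. We restrict each user to a coset of one random construction A lattice. Identify the group generated by the supports with $\mathbb{Z}^s$. Choose a prime $r$ such that reduction modulo $r$ is injective on the support of each $X_i$ and each $T_i$. Let $\phi:\mathbb{Z}^{sn}\to\mathbb{F}_r^m$ be a uniformly random homomorphism, where $m=\lfloor nt/\log r\rfloor$.

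On blocks from each of these supports, $\phi$ is a universal hash. By the leftover hash lemma \cite{BBCM}, an i.i.d.\ source $(U,V)$ with $H(U|V)\ge t$ then satisfies $H(\phi(U^n)|V^n,\phi)=nt+o(n)$. We use this for $(U,V)=(X_i,T_i)$, and for $U=T_i$ with $V$ constant.

Let $\Phi$ consist of $\phi$ and the three values $\phi(X_i^n)$. It determines $\phi(T_i^n)$, and the inputs are independent given $\Phi$. Hence
\begin{align*}
H(T_i^n|\Phi)&\le n(H(T_i)-t)+o(n),\\
H(X_i^n|\Phi)&\ge n(H(X_i)-t),\\
H(X_i^n|T_i^n,\Phi)&=o(n).
\end{align*}
Here $\sum_i(H(X_i)-t)=\sR$ and $\sum_i(H(T_i)-t)=2\sR+\sE$. Averaging (\ref{eq:lin}) over $\Phi$ and letting $n\to\infty$ gives $3\sR\le\Ds(2\sR+\sE)$. Thus $\Ds\ge3\Lambda/(2\Lambda+1)$.
\end{IEEEproof}

\begin{rem}\label{rem:one}
We have $\Ds>1$ for every real $a\ne1$. For irrational $a$ this is in \cite{MGK}, and $a=0$ is trivial. For the other rationals except $\pm1$ we have $\lambda>1$. For $a=-1$, take Bernoulli$(\theta)$ inputs with $\theta\to0$. Up to $o(\theta)$, we have $H(X_i)=\theta\log\frac e\theta$, $H(S_i)=2\theta\log\frac e{2\theta}$ and $H(T_i)=H(X_i)+H(S_i)$. So $\sR-\sE=6\theta+o(\theta)$, and $\Lambda>1$. For $a=1$ each receiver can decode all the messages, so $\Ds=1$.
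\end{rem}

\section{The Upper Bound on $\Lambda$}
We first prove a bound with the right leading term. It forces an extremal triple to obey an entropy power inequality, from which we bound the entropies of linear forms with coefficients of size $L^{O(1)}$. We then reduce $p$ and $q$ to that size by repeated halving, with a total error that tends to zero. All implied constants in this section are absolute, and $\avg$ denotes an arithmetic mean.

\subsection{A Bound with the Right Leading Term}
By \emph{observations} of independent variables $U_i$ we mean finitely valued $Z_i$ such that the pairs $(U_i,Z_i)$ are independent. We write $Z=(Z_i)_i$.

\begin{lem}\label{lem:growth}
Let $K=k\ge2$ or $(K,k)=(3,2)$. Let $U_i$, $i\in\mathbb{Z}_K$, be independent and finitely valued, and suppose that all observations satisfy
\begin{equation}\label{eq:sdpi}
\sum_iI(U_{i+1}+\dots+U_{i+k};Z)\le(1+\eta)\sum_iI(U_i;Z_i).
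\end{equation}
Let $A_m^i$ be a sum of independent copies of $U_{i+1},\dots,U_{i+m}$. For a signal $V$, put $F_V(m)=\avg_iH(A_m^i+V)$. Then, for $0\le m\le n$,
\[
F_{V^{*k}}(kn)-F_{V^{*k}}(km)\le(1+\eta)[F_V(n)-F_V(m)].
\]
\end{lem}
\begin{IEEEproof}
It suffices to take $n=m+1$. Let $Z_i$ consist of $U_i+A_m^i+V$ and the side information of $V$, with fresh noise for each $i$. Since $U_i+A_m^i$ has the law of $A_{m+1}^{i-1}$,
\[
\avg_iI(U_i;Z_i)=F_V(m+1)-F_V(m).
\]
The independent sum $A_m^{i+1}+\dots+A_m^{i+k}$ has the law of $A_{km}^{i+s}$ for some $s$ depending only on $m$. Indeed, if $K=k$, each $U_j$ occurs $m$ times in both. If $(K,k)=(3,2)$, take $s\equiv m\pmod3$. Using this for $m$ and $m+1$, we see that the information about $U_{i+1}+\dots+U_{i+k}$ in $Z_{i+1}+\dots+Z_{i+k}$ averages to $F_{V^{*k}}(km+k)-F_{V^{*k}}(km)$. Now apply data processing and (\ref{eq:sdpi}).
\end{IEEEproof}

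\begin{lem}\label{lem:digits}
Let $U,W$ be signals, let $M\ge2$ be an integer, and put $t=\lfloor L/\log M\rfloor$. Let $Q_j=\sum_{l=0}^jM^lW^{(l)}$, with independent copies $W^{(l)}$ of $W$. Then
\[
\gamma_j:=H(Q_{j+1})-H(Q_j)=\rho(W,MQ_j)
\]
is nonincreasing in $j$, and
\[
H(qU+|p|U')\le H(Q_t)+2(t+1)\max_{0\le c<M}\rho(cU,W).
\]
\end{lem}
\begin{IEEEproof}
The signal $Q_{j+1}$ has the law of $W+MQ_j$, so the first claim follows from Lemma \ref{lem:calc}a. By the same lemma, $H(qU+|p|U')\le H(Q_t)+\rho(qU,Q_t)+\rho(|p|U,Q_t)$. If $q=\sum_{l\le t}c_lM^l$ in base $M$, the observations $c_lU+W^{(l)}$ determine $qU+Q_t$. Apply Lemma \ref{lem:calc}b, and treat $|p|$ in the same way.
\end{IEEEproof}

\begin{lem}\label{lem:crude}
There is an absolute constant $C_1$ with the following property. Let $2\le k\le2^L$, $N=L/\log k$ and $\kappa=2N+C_1\sqrt N$. For signals $X,U_1,\dots,U_k$, put $\Delta=H(\sum U_i)-\avg_iH(U_i)$. Then
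\begin{equation}\label{eq:crude}
d(qX,|p|X)\le\kappa\Delta+2\avg_id(X,U_i).
\end{equation}
\end{lem}
\begin{IEEEproof}
By averaging, we may assume that the $U_i$ have no side information. By compactness, we may also assume that they minimize the right side among all laws on the same finite sets. Conditioning on observations cannot then decrease the right side. By Lemma \ref{lem:calc}c,
\[
\kappa I\big(\textstyle\sum U_i;Z\big)\le(\kappa+1)\avg_iI(U_i;Z_i).
\]
This is (\ref{eq:sdpi}) with $K=k$ and $\eta=1/\kappa\le1/(2N)$.

Let $U=\sum U_i$, $s=\lceil\sqrt N\rceil$, $M=k^s$ and $\Delta'=(1+\eta)^{4s}\Delta$. Since $F_0(k)-F_0(1)=\Delta$, Lemma \ref{lem:growth} gives
\[
H(U^{*n})-H(U^{*(n/k)})\le\Delta',\qquad n=k,k^2,\dots,k^{4s}.
\]
By concavity, $\rho(U,U^{*n})\le2\Delta'/n$ for these $n$. Put $W=U^{*M^2}$, so that $H(W)\le H(U)+2s\Delta'$. For $0\le c<M$, Lemma \ref{lem:calc}a,b gives
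\begin{align*}
\rho(cU,W)&\le M\rho(U,U^{*M})\le2\Delta',\\
\rho(MW,U^{*M^4})&\le M^3\rho(U,U^{*M^3})\le2\Delta'.
\end{align*}
Thus, in Lemma \ref{lem:digits},
\[
\gamma_0\le H(MW+U^{*M^4})-H(W)\le(2s+2)\Delta'.
\]
As $t\le N/s$, that lemma yields
\[
d(qU,|p|U)\le(t+1)(2s+6)\Delta'\le(2N+O(\sqrt N))\Delta,
\]
with a constant independent of $C_1$. Finally, Lemma \ref{lem:calc}a gives $d(qX,|p|X)\le d(qU,|p|U)+2d(X,U)$ and $2d(X,U)\le2\avg_id(X,U_i)+\Delta$.
\end{IEEEproof}

For any input triple, Lemma \ref{lem:calc}a,d shows that all the distances $d(X_i,\pm X_j)$ are $O(\sE)$. For $j\ne i$ we have $I(X_i;T_i)\le\rho(qX_i,pX_j)$. The triangle inequality therefore gives
\begin{equation}\label{eq:Rd}
\sR/3\le d(qX_1,|p|X_1)+O(\sE).
\end{equation}
By Lemma \ref{lem:crude} with $k=2$, this is $O(L\sE)$. In particular $\Lambda$ is finite, so it is enough to prove the upper bound for large $L$.

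\subsection{Entropies of an Extremal Triple}
Put $\eps=L^{-1/12}$. Suppose that $\lambda\le\mu<\Lambda$. We must show that $\mu\le\lambda+O(\eps)$.

Some input triple has $\mu\sE-\sR<0$. Choose $X_1,X_2,X_3$ to minimize this quantity among all laws on the same finite sets. Then $\sE>0$. Conditioning on observations and using minimality, we get
\begin{align*}
(\mu+1)\sum_iI(S_i;Z)&\le\sum_i[\mu I(X_i;Z_i)+I(T_i;Z)]\\
&\le(\mu+3)\sum_iI(X_i;Z_i).
\end{align*}
So Lemma \ref{lem:growth} applies to the $X_i$ with $(K,k)=(3,2)$ and $\eta=O(1/L)$.

For the rest of this section, \emph{all entropies are divided by $\sE/3$}, while $\log$ keeps its meaning. The preceding lemmas are homogeneous and remain valid. With $h_0=\avg_iH(X_i)$, we now have $\avg_iH(S_i)=h_0+1$ and $\sR/3>\mu$. It suffices to prove
\begin{equation}\label{eq:goal}
\avg_iH(T_i)\le h_0+\log(2p^2+q^2)+O(\eps).
\end{equation}
From (\ref{eq:Rd}) we also have
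\begin{equation}\label{eq:large}
d(qX_1,|p|X_1)\ge2L-O(1).
\end{equation}

Call a positive integer \emph{moderate} if it is at most $L^{O(1)}$. Call a signal $U$ \emph{near} if $d(X_1,U)=O(\log L)$. By Lemma \ref{lem:calc}, if $U$ and $V$ are near, so are $-U$, $U+V$ and $(U|U+V)$. Inserting (\ref{eq:large}) in (\ref{eq:crude}) gives an entropy power inequality: for moderate $k$ and near signals $U_i$,
\begin{equation}\label{eq:epi}
H(U_1+\dots+U_k)\ge\avg_iH(U_i)+\log k-O(\eps^4).
\end{equation}
Indeed, the error is $O(L^{-1/2}\log^{3/2}L)$.

The role of Gaussian noise will be played by
\[
G_n=(X_1+X_2+X_3)^{*n},\qquad W_n=G_n-G_n'.
\]

\begin{lem}\label{lem:walk}
For moderate $n$, the signals $G_n$ and $W_n$ are near, and
\begin{align*}
H(G_n)&=h_0+\log(3n)+O(\eps^4),\\
H(W_n)&=h_0+\log(6n)+O(\eps^2).
\end{align*}
\end{lem}
\begin{IEEEproof}
The lower bounds follow from (\ref{eq:epi}). The function $F_0$ is nondecreasing, with $F_0(1)=h_0$, $F_0(2)=h_0+1$ and $F_0(3n)=H(G_n)$. For moderate $2^j$, Lemma \ref{lem:growth} gives
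\[
F_0(2^j)\le h_0+j(1+\eta)^j\le h_0+j+O(\eps^4).
\]
So $G_n$ is near by Lemma \ref{lem:calc}a, and hence so is $W_n$. Choose a moderate $2^j\ge3nL$, and put $r=\lfloor2^j/(3n)\rfloor$. By (\ref{eq:epi}),
\[
H(G_n)+\log r-O(\eps^4)\le H(G_{rn})\le F_0(2^j).
\]
This proves the estimate for $G_n$.

For $W_n$, let $k$ be the power of two in $[\eps^{-2},2\eps^{-2})$. Put $m=2kn$ and $V=(G_m|G_m-G_m')$, a near signal. The chain rule gives
\begin{align*}
H(V)+H(W_m)&=2H(G_m),\\
H(V^{*k})+H(W_{km})&\le2H(G_{km}),
\end{align*}
where the second line holds because $V^{*k}$ is conditioned on $k$ differences and not only on their sum. Applying (\ref{eq:epi}) to $W_{km}=W_m^{*k}$, we obtain $H(V^{*k})\le H(V)+\log k+O(\eps^4)$. Applying it to $G_{kn}$ and $k$ copies of $V$ then gives
\[
\rho(G_{kn},V^{*k})\ge\frac{H(G_{kn})-H(V)}{k+1}+\log\frac{k+1}k-O(\eps^4).
\]
On the other hand, Lemmas \ref{lem:growth} and \ref{lem:calc}b give
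\begin{align*}
\rho(G_{kn},V^{*k})&\le(1+\eta)^{\log k}\rho(G_n,V)\\
&\le2(1+\eta)^{\log k}\rho(G_n,G_m)\\
&\le2\log\big(1+\tfrac1{2k}\big)+O(\eps^4).
\end{align*}
The two logarithmic terms differ by $O(k^{-2})=O(\eps^4)$. Hence $H(V)\ge H(G_{kn})-O(\eps^2)$, so $H(W_m)\le h_0+\log(6m)+O(\eps^2)$. One more use of (\ref{eq:epi}), for $W_m=W_n^{*2k}$, finishes the proof.
\end{IEEEproof}

A \emph{form} is a sum $T=\sum_jv_jX_{i_j}$ of independent copies of the inputs, with integer coefficients. Its \emph{weight} is $\sum_jv_j^2$. Let $\bar H(T)$ be the mean of its entropy over the three cyclic relabelings of the users.

More generally, a signal $P$ has weight at most $w$ if $P=(T|Z)$ for a form $T$ of weight at most $w$ and some $Z$. Recall that translations known from the side information are ignored. In this case $cP$ and $P^{*m}$ have weights at most $c^2w$ and $mw$.

\begin{lem}\label{lem:form}
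Let $w\le n$ be moderate.

a) If $P$ has weight at most $w$, then $\rho(P,W_n)=O(w/n)$ and $\rho(P,\pm X_i)=O(\log L)$.

b) A form $T$ of weight $w\ge L^2$ satisfies
\[
\bar H(T)\le h_0+\log w+O(\eps).
\]
\end{lem}
\begin{IEEEproof}
The signal $W_n$ is symmetric, and arises by adding the six signals $\pm X_i$ to $W_{n-1}$. The chain rule and concavity give, for $1\le r<n$,
\[
6\avg_i\rho(X_i,W_n)\le[H(W_n)-H(W_{n-r})]/r.
\]
Taking $r=\lfloor n/2\rfloor$ shows that $\rho(X_i,W_n)=O(1/n)$, which is also clear for $n=1$. For $n\ge L$, taking $r=\lfloor\eps n\rfloor$ bounds the right side by $(1+O(\eps))(\log e)/n$. By Lemma \ref{lem:calc}b,
\[
\rho(cX_i,W_n)\le|c|\,\rho(X_i,W_{\lfloor n/|c|\rfloor}),\qquad1\le|c|\le n.
\]
Summing over the terms of a form, and using Lemma \ref{lem:calc}c, gives the first claim of a). The second follows by the triangle inequality through $W_n$.

For b), put $m=\lceil w/6\rceil$ and $k=\lceil1/\eps\rceil$. Then $km\ge L|v_j|$ for all $j$. The bounds above show that the cyclic mean of $\rho(T,W_{km})$ is at most $(1+O(\eps))(\log e)/k$. Also, $T$ is near, by a) and $H(T)\ge\min_iH(X_i)$. Apply (\ref{eq:epi}) to $T$ and $k$ copies of $W_m$. With Lemma \ref{lem:walk}, this gives
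\[
\frac{H(T)-H(W_m)}{k+1}\le\rho(T,W_{km})-\log\frac{k+1}k+O(\eps^2).
\]
The cyclic mean of the right side is $O(\eps^2)$. Hence $\bar H(T)\le H(W_m)+O(\eps)$, as required.
\end{IEEEproof}

\subsection{Small Signals}
Call $P$ \emph{small} if $\rho(P,\pm X_i)=O(\eps)$ for all $i$ and both signs. If weight were variance, a bound on $MP$ could simply be divided by $M^2$. The next lemma is the substitute for that step.

\begin{lem}\label{lem:div}
Let $M\ge L$ be moderate. If $P$ has moderate weight and $MP$ has weight $O(M^2/L^2)$, then $P$ is small.
\end{lem}
\begin{IEEEproof}
Put $N=LM^2$ and $W=W_N$, and take $Q_j,\gamma_j,t$ from Lemma \ref{lem:digits}. For $0\le c<M$ we have $\rho(cX_1,W)=O(1/L)$. So that lemma and (\ref{eq:large}) give $\sum_{l<t}\gamma_l\ge2L-O(\log L)$. This sum is at most $j\gamma_0+t\gamma_j$, and $\gamma_0=O(\log L)$ by Lemma \ref{lem:form}b. Therefore, for bounded $j$,
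\begin{equation}\label{eq:gamma}
\gamma_j\ge2\log M-O(\eps).
\end{equation}
All forms whose entropy is estimated in this proof are invariant under cyclic relabeling, so $\bar H=H$ for them.

Let $U$ be an independent copy of $P^{*6N}+W$. Its weight is at most some moderate $w$. Choose a bounded $j\ge1$ with $M^{2j}\ge L^2w$. The form $Q_j+W_{Lw}$ has weight $6NM^{2j}(1+O(1/L))$. By Lemma \ref{lem:form}b and (\ref{eq:gamma}),
\begin{align*}
H(Q_j+W_{Lw})&\le H(W)+2j\log M+O(\eps)\\
&\le H(Q_j)+O(\eps).
\end{align*}
Hence $\rho(U,Q_j)\le\rho(U,W_{Lw})+\rho(W_{Lw},Q_j)=O(\eps)$. Since $\gamma_j\le\rho(W,MU)+\rho(U,Q_j)$, it follows that
\[
H(MU+W)\ge H(U)+2\log M-O(\eps).
\]
In the other direction, $MP^{*6N}$ has weight $O(M^4/L)$, and $N\le M^4=NM^2/L$. So Lemma \ref{lem:form} gives
\begin{align*}
H(MU+W)&\le H(MU+W_{M^4})\\
&\le H(MW+W_{M^4})+O(1/L)\\
&\le H(W)+2\log M+O(\eps).
\end{align*}
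Thus $H(U)\le h_0+\log(6N)+O(\eps)$.

Finally, $U$ is the sum of $N$ copies of each of the six signals $P\pm X_i$, which are near by Lemma \ref{lem:form}a. By (\ref{eq:epi}), the mean of the six nonnegative numbers $\rho(P,\pm X_i)$ is $O(\eps)$.
\end{IEEEproof}

\subsection{Halving the Coefficients}
About $L$ halvings will be needed, so an error of $\eps$ in each would be too large. We use an exact inequality instead. It extends the usual doubling step for sums of dilates by allowing a remainder $\mb c$.

\begin{lem}\label{lem:halve}
Let $Y$ be a symmetric signal, meaning that $-Y$ and $Y$ are the same signal. Let $\mb C$ be an independent, finitely valued random vector. For integer vectors $\mb u$, put $\Psi(\mb u)=I(Y;\mb uY+\mb C)$. Then
\[
\Psi(2\mb u+\mb c)\le\Psi(\mb u+\mb c)+\Psi(\mb c)+2d(Y,Y).
\]
\end{lem}
\begin{IEEEproof}
Put $\mb Z=\mb cY+\mb C$. Conditioning on $Y-Y'$ lowers $H(2\mb uY+\mb Z)$ by at most $I(Y;Y-Y')=d(Y,Y)$. Under this conditioning, $2Y$ is a translate of $Y+Y'$. So
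\[
H(2\mb uY+\mb Z)\le H(\mb u(Y+Y')+\mb Z)+d(Y,Y).
\]
Moreover,
\begin{align*}
H(\mb u(Y+Y')&+\mb Z)-H(\mb uY+\mb Z)\\
&\le I(Y';Y+Y',\mb Z)\\
&=d(Y,Y)+I(Y;\mb Z|Y+Y')\\
&\le d(Y,Y)+I(Y;\mb Z).
\end{align*}
Add the two bounds and subtract $H(\mb C)$.
\end{IEEEproof}

\begin{lem}\label{lem:Y}
There is a symmetric signal $Y$ of weight $O(L^2)$ such that $d(Y,Y)\le1+O(L^{-2})$, and $\rho(P,Y)=O(\eps)$ for every small $P$.
\end{lem}
\begin{IEEEproof}
Some pair of users, say $1$ and $2$, has $d(X_1,X_2)\le1$. Let $A=X_1+X_2$ and $B=(X_1|X_1+X_2)$. Lemma \ref{lem:calc}e, with $(U_1,U_2,V_1,V_2)$ copies of $(X_1,X_2,X_2,X_1)$, gives
\[
d(A,A)+d(B,-B)\le2.
\]
For any signal $U$, the signal $U^\circ=(U|U+U')$ is symmetric, as one sees by exchanging the two copies. Lemma \ref{lem:calc}e also gives, for either sign,
\[
d(U^\circ,U^\circ)+d(U^{*2},\pm U^{*2})\le2d(U,\pm U).
\]
Iterate this $J=\lceil2\log L\rceil$ times. With $U_j=(U^{*2^j})^\circ$, we get
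\[
\sum_{0\le j<J}2^{-j-1}d(U_j,U_j)\le d(U,\pm U).
\]
So some $Y$ among the signals $A_j,B_j$ with $j<J$ has $d(Y,Y)\le(1-2^{-J})^{-1}$. Its weight is at most $2^J$. By Lemma \ref{lem:calc}a,b, $\rho(P,Y)\le4\max_{i,\pm}\rho(P,\pm X_i)$.
\end{IEEEproof}

We can now prove (\ref{eq:goal}).

\emph{Choice of Reduced Coefficients:} Choose $\ell$ such that $L^8\le2^{-\ell}\max(|p|,q)<2L^8$. There are coprime integers $p',q'$ within $L$ of $2^{-\ell}p$ and $2^{-\ell}q$. To see this, round the one of larger modulus to an integer $x$, and let $\omega$ be the number of distinct prime factors of $x$. By inclusion and exclusion, any $L$ consecutive integers include at least $2^{-\omega}L-2^\omega$ that are coprime to $x$. This is positive, because $2^\omega=|x|^{o(1)}$.

Write $\mb b=(p,-q)$, $\mb b'=(p',-q')$ and
\[
\mb b=2^\ell\mb b'+(B_1,B_2),\qquad|B_j|\le2^\ell L.
\]
Put $M=L^5$ and $M'=\max(|p'|,|q'|)=\Theta(L^8)$.

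Fix a user $i$. Let $\mb C=(X_i,S_i)$ and $T_i'=q'X_i+p'S_i$. Below, $Y$ is a single copy of the signal of Lemma \ref{lem:Y}, independent of $\mb C$. Append four independent copies of $W_{L^4}$ to $\mb C$, and define $\Psi$ with this six dimensional noise. Let
\[
\mb w=(2^\ell\mb b',B_1,B_2,MB_1,MB_2).
\]
If $Z$ denotes the last four noisy observations of $Y$, then
\[
\Psi(\mb w)=I(Y;2^\ell\mb b'Y+\mb C,Z).
\]

\emph{Halving:} Apply Lemma \ref{lem:halve} $\ell$ times, starting from $\mb w$ and taking $\mb c$ to be the current vector of parities. Each step halves the coordinates and rounds them up. The first two coordinates of $\mb c$ are always zero, so $\Psi(\mb c)\le4\rho(Y,W_{L^4})=O(L^{-2})$. We end at a vector $(\mb b',c_1,\dots,c_4)$ with $c_j=O(L^6)$.

Let $P=(Y|\mb b'Y+\mb C)$. Since $\ell\le L$, the chain rule and Lemma \ref{lem:calc}b give
\begin{multline*}
\Psi(\mb w)\le2\ell+I(Y;\mb b'Y+\mb C)\\
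+\textstyle\sum_j\rho(c_jP,W_{L^4})+O(1/L).
\end{multline*}
Given $\mb b'Y+\mb C$, the variable $M'Y$ is a translate of $\pm X_i$ or $\pm S_i$. So $M'c_jP$ has weight $O(L^{12})$, while $c_jP$ has moderate weight. By Lemma \ref{lem:div}, each $c_jP$ is small. Hence
\begin{equation}\label{eq:s1}
\Psi(\mb w)\le2\ell+I(Y;\mb b'Y+\mb C)+O(\eps).
\end{equation}
In particular, $\Psi(\mb w)=O(L)$ by Lemmas \ref{lem:calc}b and \ref{lem:form}a.

\emph{Evaluating the Reduced Channel:} Choose integers $x,y$ of modulus at most $M'$ with $xp'-yq'=1$. The invertible map $(u,v)\mapsto(q'u+p'v,xu+yv)$ sends $\mb b'Y+\mb C$ to $(T_i',Y+xX_i+yS_i)$.

Let $V=(xX_i+yS_i|T_i')$, which has moderate weight. The identities
\begin{align*}
p'(xX_i+yS_i)&=X_i+yT_i',\\
q'(xX_i+yS_i)&=-S_i+xT_i'
\end{align*}
show that $M'V$ has weight at most $2$. So $V$ is small, and
\begin{align}
H(\mb b'Y+\mb C)&=H(T_i')+H(Y)+\rho(V,Y)\nonumber\\
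&\le H(T_i')+H(Y)+O(\eps).\label{eq:s2}
\end{align}

\emph{Restoring the Remainders:} For $j=1,2$, let $P_j=(B_jY|Z)$ and $N_j=P_j^{*L^2}$. By the choice of $Z$, both $P_j$ and $MP_j$ have weight at most $6L^4$. So $N_j$ and $MN_j$ have weight at most $6L^6$, and $N_j$ is small by Lemma \ref{lem:div}. In particular,
\[
H(N_j)\le H(N_j+Y)\le H(Y)+O(\eps).
\]
If $B_j\ne0$, then $H(P_j)\ge H(Y)-\Psi(\mb w)$. Concavity now gives
\[
\rho(P_j,N_j)\le\frac{H(N_j)-H(P_j)}{L^2-1}=O(1/L).
\]
This bound is trivial if $B_j=0$.

Let $\mb N$ consist of fresh, independent copies of $N_1$ and $N_2$. They are small, so $H(\mb C+\mb N)\le H(\mb C)+O(\eps)$. The vector $\mb bY+\mb C+\mb N$ is the sum of $2^\ell\mb b'Y+\mb C$ and $(B_jY+N_j)_j$. These two observations and $Z$ are independent given $Y$. Therefore
\[
I(Y;\mb bY+\mb C+\mb N)\le\Psi(\mb w)+\textstyle\sum_j\rho(P_j,N_j),
\]
and so
\begin{align}
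H(\mb bY+\mb C)&\le H(\mb bY+\mb C+\mb N)\nonumber\\
&\le H(\mb C)+\Psi(\mb w)+O(\eps).\label{eq:s3}
\end{align}

\emph{Combining the Bounds:} Lemma \ref{lem:calc}d gives $H(T_i)\le H(\mb bY+\mb C)-H(Y)$. Using (\ref{eq:s3}), (\ref{eq:s1}) and (\ref{eq:s2}) in turn, we obtain
\[
H(T_i)\le2\ell+H(T_i')+O(\eps).
\]
The $T_i'$ are the cyclic relabelings of one form, whose weight is
\[
2p'^2+q'^2=2^{-2\ell}(2p^2+q^2)(1+O(L^{-7})).
\]
Averaging over $i$ and applying Lemma \ref{lem:form}b gives (\ref{eq:goal}). Hence $\Lambda\le\lambda+O(L^{-1/12})$, and Theorem \ref{thm:main} follows.\hfill$\blacksquare$

\section{Comparing with Earlier Coding Schemes}
Let $f(x)=3x/(2x+1)$, which is increasing for $x\ge0$. The two expressions in (\ref{eq:old}) are at most $f(x)$ with $x=\log(a^2-1)$ and $x=\log\frac{1-a^2}{2a^2}$, respectively. In both cases $x<\lambda$. Each nontrivial bound in \cite[Theorem 7]{MGK} is at most
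\[
\frac{3\log m}{\log(m(2m-1))}\le f(\log m^2)
\]
for an integer $m\ge2$ with $m^2<p^2+q^2/2$. So $f(\lambda)$ is strictly better than both schemes, and than time sharing, at every nonzero rational gain other than $\pm1$. Table \ref{tab} gives examples.

\begin{table}[ht]
\centering
\caption{Achievable degrees of freedom, with time sharing allowed}
\label{tab}
\begin{tabular}{c|ccc}
$a$&Layered lattices \cite{SJVJS}&Real alignment \cite{MGK}&$f(\lambda)$\\\hline
$1/2$&1&1&1.140\\
$2$&1&1.161&1.219\\
$3/2$&1&1.217&1.311\\
$10$&1.393&1.317&1.395\\
$10/9$&1&1.317&1.402
\end{tabular}
\end{table}

The outer bound also measures how far these schemes are from optimal. When $a$ or $1/a$ is a large integer, (\ref{eq:old}) differs from $f(\lambda)$ by $O(2^{-\lambda})$. At such gains, layered lattice coding is therefore within $O(\lambda^{-25/12})$ of the best possible degrees of freedom. The gap to $3/2$ in \cite{MGK} is asymptotically twice the true gap.

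\section{Conclusions}
Theorem \ref{thm:main} expresses the degrees of freedom at a rational gain $p/q$ through one constant $\Lambda$, and determines $\Lambda$ up to an additive error that vanishes as $\max(|p|,q)$ grows. Discrete Gaussian inputs on cosets of a random lattice are optimal to this precision. We have not proved the exact equality $\Lambda=\log(p^2+q^2/2)$. It fails at $a=\pm1$, where $\Lambda\ge1>\lambda$ by Remark \ref{rem:one}, and it remains open at every other nonzero rational gain.

\end{document}
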